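\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newtheorem{mydef}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\title{The Propagator's Path Integral for Spinless Particles\\ in Strong Fields and at All Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Napoletani and Struppa obtained the propagator of a spinless particle by summing the readings of an internal clock over paths. Their argument is formal, and it needs a time invertibility condition, weak fields and low velocities. We remove the three restrictions and prove that the sum converges. On a manifold of any signature, with any smooth electromagnetic potential, the real-time integral over geodesic polygons converges strongly to the quantum evolution whenever the generator is essentially self-adjoint. If the path parameter is allowed to differ from coordinate time, this yields the Klein--Gordon Feynman propagator on curved spacetimes, without analytic continuation. We also show that in the usual one-parameter family of measures on paths, all but one can give exponentially divergent integrals. The remaining measure gives conformal coupling in four dimensions.
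\end{abstract}

\section{Introduction}

In this paper we prove that the internal time path integral of an isolated spinless particle exists, and we identify it exactly. The integral was introduced by Napoletani and Struppa \cite{NS}. In their framework a {\it simple unit} is an isolated particle whose internal state does not change. All its paths are indistinguishable, and they are compared through a clock of de Broglie type that measures an {\it internal time}, quadratic in the velocity. Their main result is that, under a time invertibility condition on the set of paths, this comparison approximates the nonrelativistic quantum propagator for weak fields and low velocities. The measure on paths is left unspecified.

We will show that time invertibility is not needed, and that with an explicit measure the integral converges in fields of any strength. The restriction to low velocities also disappears once the parameter along a path is no longer tied to coordinate time. The outcome is then the Klein--Gordon propagator in a gravitational and electromagnetic field. Both conclusions come from one convergence result, Proposition~\ref{main}, valid for metrics of any signature.

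The formal picture has a long history. Sums over parametrized spacetime paths go back to Feynman \cite{Feynman}, the determinant in our measure to Van Vleck and Morette \cite{Morette}, and the resulting curvature term to DeWitt \cite{DeWitt}. Curved spacetimes are treated in \cite{Parker,BP,Krtous}. These works identify the equation that the limit should satisfy by expanding a single short step. They do not prove that the product of many steps converges. We will see in Section 5 that the distinction matters, since a measure can pass the single-step test and still give a divergent product.

Convergence in real time is known in flat space for wide classes of potentials \cite{Nelson,Fujiwara,Ichinose}, and on some symmetric spaces and Lie groups \cite{Miyanishi,DMM,DMP}. The closest result to ours, and the most general we know of for curved metrics, is due to Fukushima \cite{Fukushima}. It covers compact Riemannian manifolds with a smooth scalar potential and no magnetic field. Its proof uses compactness to control the growth of the products, and ellipticity to control the derivatives of the solution. Neither is available on a spacetime. Our result requires no compactness, no ellipticity and no bound on the curvature or the field strength. To our knowledge it is the first convergence proof for the real-time path integral on general Lorentzian manifolds.

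The paper is organized as follows. Section 2 defines internal time, the measure on paths and the relative significance. Section 3 contains the convergence proof. Section 4 derives the Schr\"odinger and Klein--Gordon propagators, and recovers the result of \cite{NS} as a limit. Section 5 shows that convergence constrains the measure, and with it the coupling to curvature.

\section{The Internal Time of Simple Units}

\subsection{Internal Time in a General Background}

We set $\hbar$, $c$ and the mass of the unit equal to $1$, and we absorb its charge into the potentials. The clock frequency of \cite{NS} is then $\omega_0=\frac12$. Lorentzian metrics have signature $(-,+,\dots,+)$.

\begin{mydef}
A {\bf background} $(M,g,A,U)$ consists of a smooth $n$-dimensional manifold without boundary, a smooth nondegenerate metric $g$, a smooth real one-form $A$, and a real function $U\in L^2_{\rm loc}(M)$. The {\bf internal time} of a path $\gamma:[0,\lambda]\to M$ is
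\begin{equation}\label{eq:tau}
\tau(\gamma)=\int_0^\lambda\big[-g(\dot\gamma,\dot\gamma)-2A(\dot\gamma)+2U(\gamma)\big]\,dt .
\end{equation}
\end{mydef}

We write $\mu$ for the volume measure, $\|\cdot\|$ for the norm of $L^2(M,\mu)$, and $R$ for the scalar curvature (positive on spheres). We write $s$ for the number of positive minus the number of negative eigenvalues of $g$. Equation~\eqref{eq:tau} has two physical readings.

\paragraph{The coordinate reading.} Here $M$ is space and $t$ is coordinate time. For a stationary line element $-f\,dt^2+2\beta\,dt+k$, the internal time of \cite{NS} is $\int[f-2\beta(\dot\gamma)-k(\dot\gamma,\dot\gamma)]\,dt$. This is exactly \eqref{eq:tau} with $g=k$, $A=\beta$ and $U=f/2$. Electromagnetic potentials are added to $A$ and $U$, as in \cite[Section 4]{NS}.

\paragraph{The covariant reading.} For a free unit the coordinate reading gives the action $\int\frac12|\dot\gamma|^2dt$ up to a constant, and hence the Galilean dispersion law at every speed. A relativistic propagator therefore requires a change in the definition, which we borrow from \cite{Feynman}. We take $M$ to be spacetime, $A$ the four-potential and $U=\frac12$. The parameter $t$ is unrelated to any coordinate, and its total duration $\lambda$ is eventually summed over.

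\begin{remark}
In the covariant reading with $A=0$, a timelike geodesic of proper length $\ell$ has $\tau=\lambda+\ell^2/\lambda$. This is stationary at $\lambda=\ell$, where $\omega_0\tau=\ell$ is de Broglie's phase. The computation is the usual elimination of the einbein \cite{BDH}. It explains why \cite{NS} needs half of de Broglie's frequency.
\end{remark}

\subsection{Indistinguishable Paths and Relative Significance}

We approximate paths by geodesic polygons. Fix an open neighborhood of the zero section of $TM$ on which $T_xM\ni v\mapsto(x,\exp_xv)$ is a diffeomorphism onto an open set $\mathcal U\subset M\times M$. For $(x,y)=(x,\exp_xv)\in\mathcal U$, the {\it segment} from $y$ to $x$ is $\gamma(t)=\exp_x((1-t)v)$, $0\le t\le1$. We set
\begin{equation}
\sigma(x,y)=\tfrac12g(v,v),\qquad \theta(x,y)=\int_\gamma A,\qquad S_h=\sigma+h\theta .
\end{equation}
The Van Vleck--Morette determinant of $S_h$ is
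\begin{equation}\label{eq:D}
D_h(x,y)=\frac{|\det\partial_x\partial_yS_h(x,y)|}{|g(x)|^{1/2}\,|g(y)|^{1/2}},\qquad |g|=|\det g_{ab}| .
\end{equation}
It does not depend on the coordinates or on the gauge. Let $J(x,v)$ be the Jacobian defined by $d\mu(y)=J\,dv$, where $dv$ is the volume element of $g$ on $T_xM$. We will use three facts.

\begin{enumerate}
\item[(G1)] The maps $y\mapsto d_x\sigma(x,y)$ and $x\mapsto d_y\sigma(x,y)$ are injective. Indeed, the first variation formula gives $d_x\sigma=g(\dot\gamma(1),\cdot)$ and $d_y\sigma=-g(\dot\gamma(0),\cdot)$, and a geodesic is determined by its velocity at either end.
\item[(G2)] $D_0=1/J>0$, as one sees by differentiating $d_x\sigma=-g(v,\cdot)$ in $y$. The standard expansion in normal coordinates is $J=1-\frac16{\rm Ric}(v,v)+O(|v|^3)$.
\item[(G3)] $D_h(x,x)=1+O(h^2)$. Indeed, $\theta(x,y)=-\theta(y,x)$ near the diagonal, so on the diagonal the matrix $\partial_x\partial_y\theta$ is antisymmetric, while $\partial_x\partial_y\sigma=-g$. The term of order $h$ is a multiple of ${\rm tr}(g^{-1}\partial_x\partial_y\theta)=0$.
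\end{enumerate}

Oscillatory integrals over polygons need a regulator. As in \cite{Miyanishi,Fukushima} we cut off long segments, and on a general manifold we also cut off distant regions. The second cutoff will be unnecessary for the following backgrounds. We write $B_r$ for the ball of radius $r$ about $0$ in $\R^n$, and also for its preimage in a chart.

\begin{mydef}
A background is {\bf uniform} if it has an atlas of charts onto $B_3$ such that the sets $B_1$ cover $M$, each chart meets a bounded number of others, and the transition maps and the components of $g$, $g^{-1}$ and $dA$ have derivatives of each order $\ge0$ bounded independently of the chart.
\end{mydef}

Every compact background is uniform. On a uniform background we build $\mathcal U$ from vectors of uniformly small coordinate length.

\begin{mydef}
A {\bf cutoff} is a smooth function $\chi:M\times M\to[0,1]$ supported in $\mathcal U$. It is {\bf full} over $K\subset M$ if $\chi=1$ on a neighborhood of $\{(x,x):x\in K\}$. On a uniform background, a {\bf uniform cutoff} is one that is full over $M$, has derivatives of each order bounded independently of the chart, and vanishes unless $x,y$ lie in the set $B_2$ of one chart with $|x-y|\le\rho$. Here $\rho$ is a sufficiently small constant depending on the background. A cutoff is {\bf admissible} if it is compactly supported or uniform.
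\end{mydef}

Both kinds are easily built from a partition of unity. Note that a cutoff full over $K$ imposes no limit on velocities there. Any continuous path in $K$, whether timelike, spacelike or nowhere differentiable, has $\chi=1$ on every segment of a sufficiently fine inscribed polygon.

Let $P$ be a partition $0=t_0<\dots<t_N=\lambda$, with steps $h_j=t_j-t_{j-1}$ and mesh $|P|=\max h_j$. A polygon with vertices $x_0=y,x_1,\dots,x_N=x$ runs through its $j$-th segment in parameter time $h_j$. Since $U$ may be singular, we sample it at the vertices, as in \cite{Nelson}. Thus
\[
-\omega_0\tau(\gamma)=\sum_{j=1}^N\Big[\frac{S_{h_j}(x_j,x_{j-1})}{h_j}-h_jU(x_j)\Big].
\]

\begin{mydef}\label{def:I}
The measure on polygons from $y$ to $x$ is
\begin{equation}\label{eq:measure}
\mathcal D\gamma=\prod_{j=1}^N(2\pi h_j)^{-n/2}\big(\chi D_{h_j}^{1/2}\big)(x_j,x_{j-1})\prod_{j=1}^{N-1}d\mu(x_j).
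\end{equation}
The {\bf internal time path integral} and the {\bf relative significance} are
\begin{align*}
I_P(x,y)&=e^{-i\pi sN/4}\int e^{-i\omega_0\tau(\gamma)}\,\mathcal D\gamma,\\
W_P(x,y)&=\iint e^{i\omega_0(\tau(\tilde\gamma)-\tau(\gamma))}\,\mathcal D\gamma\,\mathcal D\tilde\gamma .
\end{align*}
\end{mydef}

The definition of $W_P$ is that of \cite{NS}. Our $I_P$ differs from their integral by complex conjugation and a constant phase. We also write $I_P$ for the operator with kernel $I_P(x,y)$. An extended source is described by a function $\psi$: paths start at $y$ with weight $|\psi(y)|\,d\mu(y)$ and initial clock reading $-\arg\psi(y)/\omega_0$. We denote the resulting relative significance at $x$ by $W_P^\psi(x)$.

\begin{proposition}\label{born}
For an admissible cutoff, $W_P=|I_P|^2$, and $W_P^\psi=|I_P\psi|^2$ for every $\psi\in L^2$.
\end{proposition}

\paragraph{Proof.} For fixed $x$ the other vertices range over a compact set, so the measures are finite. They are positive and $\tau$ is real. By Fubini's theorem the double integral is the product of an integral and its complex conjugate. \qed

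\begin{remark}
This elementary identity is familiar from other pairwise formulations of quantum probability \cite{Sorkin,SDD}. It makes time invertibility unnecessary. That condition must in fact be dropped. In \cite{NS} it leads to $W=\pm I^2$, which together with $W=|I|^2$ would confine the phase of $I$ to multiples of $\pi/2$. The phase of the free propagator varies continuously with the end points.
\end{remark}

\section{Convergence of the Internal Time Path Integral}

\subsection{Stability and Consistency of a Single Step}

By Definition~\ref{def:I}, $I_P=F_{h_N}\cdots F_{h_1}$, where
\begin{equation}\label{eq:F}
F_h\psi(x)=\frac{e^{-i\pi s/4}e^{-ihU(x)}}{(2\pi h)^{n/2}}\int e^{iS_h(x,y)/h}a_h(x,y)\psi(y)\,d\mu(y),\qquad a_h=\chi D_h^{1/2}.
\end{equation}
For small $h$, $D_h$ is positive on $\supp\chi$ by (G2), so $a_h$ is smooth in $(h,x,y)$.

We follow the classical scheme of stability and consistency \cite{Chernoff,Ichinose,Fukushima}. The stability bound of \cite{Fukushima} has the form $1+Ch$. Its constant survives in the limit, and it may blow up as the cutoff is removed. We gain one power of $h$, so that the constant disappears in the limit. This is why we need no assumption on the geometry at infinity.

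\begin{proposition}\label{stab}
For every background and every admissible cutoff there are $C,h_0>0$ such that
\[
\|F_h\|\le1+Ch^2\qquad\text{for }0<h\le h_0 .
\]
\end{proposition}

\paragraph{Proof.} Call $c(y,y',\xi)$ an {\it amplitude} if it is smooth on $\R^{3n}$ and each of its derivatives, of order $\ge0$, is bounded uniformly in $h$. Let $\Op(c)$ be the operator on $L^2(\R^n)$ with kernel
\[
(2\pi h)^{-n}\int e^{i(y-y')\cdot\xi/h}c(y,y',\xi)\,d\xi .
\]
We use two published results, in which the constants depend only on finitely many of these bounds. The Calder\'on--Vaillancourt theorem \cite[Theorem 2.8.1]{Martinez} states that $\|\Op(c)\|\le C$. The Fefferman--Phong inequality \cite{FP} states that $\Op(c)\ge-Ch^2$ if $c=p(\frac{y+y'}2,\xi)$ with $p\ge0$. (This form is \cite[Theorem 18.6.8]{Hormander}, applied to $h^{-2}p(\sqrt h\,y,\sqrt h\,\xi)$ and the metric $h(dy^2+d\xi^2)$.) They have two consequences.
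\begin{enumerate}
\item[(i)] If $c$ vanishes to second order on $y=y'$, then $\|\Op(c)\|\le Ch^2$. To see this, write $c=\sum(y-y')^a(y-y')^bc_{ab}$ by Taylor's formula, and integrate by parts twice in $\xi$.
\item[(ii)] If $c$ is real, symmetric in $(y,y')$ and nonnegative on $y=y'$, then $\Op(c)\ge-Ch^2$. Indeed, by symmetry $c(y,y',\xi)-c(\frac{y+y'}2,\frac{y+y'}2,\xi)$ vanishes to second order on $y=y'$, so (i) applies to it.
\end{enumerate}
We must show that $T=F_h^*F_h\le1+Ch^2$. The potential $U$ cancels from the kernel
\begin{equation}\label{eq:T}
T(y,y')=(2\pi h)^{-n}\int e^{i[S_h(x,y')-S_h(x,y)]/h}a_h(x,y)a_h(x,y')\,d\mu(x).
\end{equation}
In the first three steps $\chi$ has compact support.

\medskip\noindent{\it Step 1: separated points.} Let $(y,y')$ range over a closed set disjoint from the diagonal. By (G1), $d_x\sigma(x,y')\ne d_x\sigma(x,y)$ whenever $(x,y)$ and $(x,y')$ are in $\supp\chi$. By compactness, the $x$-gradient of $S_h(x,y')-S_h(x,y)$ is bounded away from zero there for small $h$. Repeated integration by parts gives $T(y,y')=O(h^k)$ uniformly, for every $k$.

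\medskip\noindent{\it Step 2: nearby points.} Fix $y_0\in M$. Choose a relatively compact open set $X$ that contains $\{x:(x,y_0)\in\supp\chi\}$ and satisfies $\overline X\times\{y_0\}\subset\mathcal U$. If $V$ is a small coordinate ball about $y_0$, then $\overline X\times\overline V\subset\mathcal U$, and the functions $\chi(\cdot,y)$, $y\in V$, are supported in one compact subset of $X$. For $y,y'\in V$ put
\[
\xi(x)=-\int_0^1(\partial_yS_h)\big(x,y'+t(y-y')\big)\,dt .
\]
This is symmetric in $(y,y')$, and $S_h(x,y')-S_h(x,y)=(y-y')\cdot\xi(x)$.

For $y=y'=y_0$ and $h=0$, the map $x\mapsto\xi(x)$ is an injective local diffeomorphism near $\overline X$, by (G1) and (G2). On a compact set this property is stable under $C^1$-small perturbations. After shrinking $V$ and $h_0$, we may therefore use $\xi$ as the integration variable in \eqref{eq:T}. We identify $L^2(V,\mu)$ with $L^2(V,dy)$ through multiplication by $|g|^{1/4}$. On $V\times V$ the kernel of $T$ is then that of $\Op(b)$, where
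\[
b(y,y',\xi)=a_h(x,y)\,a_h(x,y')\,\frac{|g(x)|^{1/2}|g(y)|^{1/4}|g(y')|^{1/4}}{|\det\partial\xi/\partial x|},
\]
extended by zero in $\xi$. The function $b$ is smooth up to $h=0$, has bounded support in $\xi$, and is real and symmetric in $(y,y')$. For $y=y'$ we have $\partial\xi/\partial x=-\partial_x\partial_yS_h$, so \eqref{eq:D} gives the exact identity
\[
b(y,y,\xi)=\chi(x,y)^2\le1 .
\]
Let $\zeta\in C_c^\infty(V)$ be real. Applying (ii) to $\zeta(y)\zeta(y')(1-b)$ we get
\begin{equation}\label{eq:local}
\zeta T\zeta\le\zeta^2+Ch^2 .
\end{equation}

\medskip\noindent{\it Step 3: gluing.} The kernel of $T$ is supported in $Y\times Y$, where $Y$ is the compact projection of $\supp\chi$ on the second factor. Cover $Y$ by finitely many balls $V_j$ as in Step 2. Choose real $\zeta_j\in C_c^\infty(V_j)$ with $\sum\zeta_j^2\le1$ on $M$ and $\sum\zeta_j^2=1$ on $Y$. The kernel of $T-\sum\zeta_jT\zeta_j$ is then $Q(y,y')T(y,y')$, with
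\[
Q(y,y')=\tfrac12\sum_j\big(\zeta_j(y)-\zeta_j(y')\big)^2 .
\]
Take $\tilde\zeta_j\in C_c^\infty(V_j)$ equal to $1$ near $\supp\zeta_j$, and split this kernel as
\begin{equation}\label{eq:split}
\sum_j\zeta_j(y)^2\tilde\zeta_j(y')\,Q\,T+\sum_j\zeta_j(y)^2\big(1-\tilde\zeta_j(y')\big)\,Q\,T .
\end{equation}
Since $Q$ vanishes to second order on the diagonal, each term of the first sum has norm $O(h^2)$ by Step 2 and (i). Each term of the second has norm $O(h^2)$ by Step 1 and the compactness of $Y$. Together with \eqref{eq:local}, this gives $T\le1+Ch^2$.

\medskip\noindent{\it Step 4: uniform cutoffs.} The bounds on the transition maps give a constant $C_1$ with the following property, for small $\rho$. If $\chi(x,y)\neq0$ and one of the two points lies in the set $B_2$ of some chart, then the other lies in that chart and $|x-y|\le C_1\rho$. In each chart we pass to the radial gauge. This conjugates the local kernel by a multiplication of modulus one, and it makes all derivatives of $A$, hence of $S_h$, bounded independently of the chart.

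In \eqref{eq:T} only points $x,y,y'$ at mutual distance $O(\rho)$ occur, and for these $\partial\xi/\partial x=g(y)+O(\rho+h)$. So for small $\rho$ and $h$, the map $x\mapsto\xi$ is injective on the ball $|x-y|<2C_1\rho$, and its inverse has uniformly bounded derivatives. Step 2 thus holds with $V=B_2$ and constants independent of the chart.

Choose $\zeta_j$ supported in $B_{3/2}$, with $\sum\zeta_j^2=1$ on $M$ and uniformly bounded derivatives. Let $\tilde\zeta_j$ be a fixed function in $C_c^\infty(B_2)$ equal to $1$ on $B_{7/4}$. For small $\rho$ the second sum in \eqref{eq:split} vanishes. The $j$-th term of the first sum, and the $j$-th error in \eqref{eq:local}, contribute at most $Ch^2\|\psi\|^2_{L^2(V_j)}$ to $\langle\psi,T\psi\rangle$. The charts have bounded overlap, so the total is at most $C'h^2\|\psi\|^2$. \qed

\begin{remark}
The change of variables in Step 2 is Kuranishi's, and it is a standard way to bound oscillatory integral operators \cite{AF}. Step 3 is a version of the IMS localization formula. The sign of $g(v,v)$ plays no role in either.
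\end{remark}

The generator of a single step is the symmetric operator
\begin{equation}\label{eq:H}
H=-\tfrac12g^{ab}(\nabla_a-iA_a)(\nabla_b-iA_b)+U+\tfrac1{12}R,
\end{equation}
defined on $C_c^\infty(M)$. The following is DeWitt's computation \cite{DeWitt}, with an estimate of the remainder.

\begin{proposition}\label{cons}
Let $\varphi\in C_c^\infty(M)$, and let $\chi$ be admissible and full over $\supp\varphi$. Then $\|F_h\varphi-\varphi+ihH\varphi\|=o(h)$ as $h\to0$.
\end{proposition}

\paragraph{Proof.} For $f\in C_c^\infty(T_xM)$, the Fourier transform of a Gaussian gives
\begin{equation}\label{eq:fresnel}
\frac{e^{-i\pi s/4}}{(2\pi h)^{n/2}}\int e^{ig(v,v)/2h}f(v)\,dv=\frac1{(2\pi)^n}\int e^{-ihg^{ab}\xi_a\xi_b/2}\hat f(\xi)\,d\xi .
\end{equation}
Expanding the exponential, the right side equals
\begin{equation}\label{eq:expansion}
f(0)+\frac{ih}2g^{ab}\partial_a\partial_bf(0)+O\Big(h^2\int|\xi|^4|\hat f(\xi)|\,d\xi\Big).
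\end{equation}
With $y=\exp_xv$, the quantity $e^{ihU(x)}F_h\varphi(x)$ is the left side of \eqref{eq:fresnel} for
\[
f_h(v)=\chi\,D_h^{1/2}J\,e^{i\theta}\,\varphi(\exp_xv).
\]
This function is smooth in $(h,x,v)$ and is supported in a fixed compact subset of $TM$. The remainder in \eqref{eq:expansion} is therefore $O(h^2)$ in $L^2(M)$.

If $x\notin\supp\varphi$, then $f_h$ vanishes near $v=0$. If $x\in\supp\varphi$, then $\chi=1$ near $v=0$. In both cases $f_h(0)=\varphi(x)+O(h^2)$ by (G3), and in the second term of \eqref{eq:expansion} we may replace $f_h$ by $J^{1/2}e^{i\theta}\varphi(\exp_xv)$ with an error $O(h^2)$.

By (G2), $J^{1/2}=1-\frac1{12}{\rm Ric}(v,v)+O(|v|^3)$. Along the geodesic $\gamma(t)=\exp_x(tv)$ the remaining factor is $e^{-i\int_0^tA(\dot\gamma)}\varphi(\gamma(t))$. Its second derivative at $t=0$ is $v^av^b(\nabla_a-iA_a)(\nabla_b-iA_b)\varphi$. Hence
\[
g^{ab}\partial_a\partial_bf_0(0)=g^{ab}(\nabla_a-iA_a)(\nabla_b-iA_b)\varphi-\tfrac16R\varphi=-2(H-U)\varphi ,
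\]
and, in $L^2(M)$,
\begin{equation}\label{eq:step}
F_h\varphi=e^{-ihU}\big[\varphi-ih(H-U)\varphi+O(h^2)\big].
\end{equation}
Since $U\varphi\in L^2$, dominated convergence gives $\|(e^{-ihU}-1+ihU)\varphi\|=o(h)$ and $\|(e^{-ihU}-1)(H-U)\varphi\|\to0$. \qed

\subsection{The Limit of Fine Partitions}

To speak of {\it the} quantum propagator of a background, we need the background to determine it.

\begin{condition}\label{esa}
{\bf Unique evolution.} The operator $H$ is essentially self-adjoint on $C_c^\infty(M)$.
\end{condition}

If this fails, then $H$ has either no self-adjoint extension or many, and the fields alone do not define a unitary evolution. If it holds, we denote the closure by $H$ as well.

On a uniform background we let $\|\varphi\|_m^2$ be the sum over the charts of the squared Sobolev norms $\|\varphi\|^2_{H^m(B_3)}$, each computed in the radial gauge of its chart. We can now state our main result.

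\begin{proposition}\label{main}
Let $(M,g,A,U)$ be a background of any signature that satisfies Condition~\ref{esa}. Let $\psi\in L^2(M)$ and $\Lambda>0$, and let $P$ range over the partitions of the intervals $[0,\lambda]$ with $\lambda\le\Lambda$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is a compact set $K$ such that, for every admissible cutoff full over $K$,
\[
\limsup_{|P|\to0}\big\|I_P\psi-e^{-i\lambda H}\psi\big\|\le\eta .
\]
\item[(b)] If the background is uniform, then for every fixed uniform cutoff
\[
\lim_{|P|\to0}\big\|I_P\psi-e^{-i\lambda H}\psi\big\|=0 .
\]
\item[(c)] In case (b), suppose also that $U$ is smooth, that $U$ and each of its derivatives are bounded independently of the chart, and that $\sup_{0\le t\le\Lambda}\|e^{-itH}\psi\|_m<\infty$ for an integer $m>4+n/2$. Then the error is $O(|P|)$.
\end{enumerate}
\end{proposition}

\paragraph{Proof.} (a) Put $\delta=\eta/(2+\Lambda)$. We first construct a polynomial $w(t)=\sum_lt^l\varphi_l$, with coefficients $\varphi_l\in C_c^\infty(M)$, such that on $[0,\Lambda]$
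\begin{equation}\label{eq:w}
\|w(t)-e^{-itH}\psi\|\le\delta,\qquad\|\dot w(t)+iHw(t)\|\le\delta .
\end{equation}
Choose $\psi'$ in the domain of $H^2$ with $\|\psi'-\psi\|\le\delta/2$. The curve $z(t)=e^{-itH}\psi'$ is $C^1$ in the graph norm of $H$. By Condition~\ref{esa}, $C_c^\infty(M)$ is dense in the domain of $H$ for that norm. So we can approximate $z(0)$ by a test function. By the Weierstrass theorem, we can also approximate $\dot z$ uniformly by a polynomial whose coefficients are test functions. Integration gives a polynomial $w$ as close to $z$ as we wish in the $C^1$ graph norm. Since $\dot z+iHz=0$, this proves \eqref{eq:w}.

Let $K$ be the union of the supports of the $\varphi_l$, and let $\chi$ be admissible and full over $K$. Proposition~\ref{cons}, applied to the finitely many $\varphi_l$, gives
\[
F_hw(t)-w(t+h)=-h\big(\dot w(t)+iHw(t)\big)+o(h),
\]
uniformly in $t$. We now use the telescoping identity
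\begin{equation}\label{eq:tele}
I_P\psi-w(\lambda)=I_P\big(\psi-w(0)\big)+\sum_{j=1}^NF_{h_N}\cdots F_{h_{j+1}}\big(F_{h_j}w(t_{j-1})-w(t_j)\big).
\end{equation}
By Proposition~\ref{stab}, each product of steps has norm at most $\exp(C\sum h_j^2)\le e^{C\Lambda|P|}$. Therefore
\[
\|I_P\psi-e^{-i\lambda H}\psi\|\le\delta+e^{C\Lambda|P|}\big(\delta+\Lambda\delta+o(1)\big).
\]
The constant $C$ and the term $o(1)$ depend on $\chi$. The limit of the right side as $|P|\to0$ does not, and it equals $(2+\Lambda)\delta=\eta$.

(b) A uniform cutoff is full over every $K$, so (a) holds for every $\eta$.

(c) Since $m-4>n/2$, the Cauchy--Schwarz inequality gives $\int(1+|\xi|)^4|\hat f|\,d\xi\le C\|f\|_{H^m}$. Hence \eqref{eq:expansion} extends to compactly supported $f\in H^m$. For $x$ in the set $B_1$ of a chart, every term $O(h^2)$ in the derivation of \eqref{eq:step} is then bounded by $Ch^2\|\varphi\|_{H^m(B_3)}$. We square, integrate over $B_1$, sum over the charts and expand $e^{-ihU}$, to obtain
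\[
\|F_h\varphi-\varphi+ihH\varphi\|\le Ch^2\|\varphi\|_m .
\]
By Condition~\ref{esa}, the domain of $H$ consists of all $\varphi\in L^2$ with $H\varphi\in L^2$ as a distribution. So $\|\varphi\|_m<\infty$ puts $\varphi$ in the domain of $H^2$, with $\|H^2\varphi\|\le C\|\varphi\|_m$. It follows that $\|(F_h-e^{-ihH})\varphi\|\le Ch^2\|\varphi\|_m$. Now apply \eqref{eq:tele} with $w(t)=e^{-itH}\psi$. \qed

\bigskip\noindent
By Proposition~\ref{born} and the Cauchy--Schwarz inequality, in the same limits
\begin{equation}\label{eq:prob}
W_P^\psi\longrightarrow|e^{-i\lambda H}\psi|^2\qquad\text{in }L^1(M).
\end{equation}
For $\|\psi\|=1$ the relative significance thus tends to a probability density, with no further normalization. The limit does not depend on the cutoff or on the partitions, and it is covariant under diffeomorphisms and gauge transformations.

\begin{remark}
On a compact Riemannian manifold with smooth $U$, part (c) applies to all smooth $\psi$. There \cite{Fukushima} uses classical arcs in place of geodesics and obtains rates up to $|P|^{1/2}$. Those rates need less regularity than ours and are uniform in $\hbar$, which we do not claim.
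\end{remark}

\section{The Propagator of Spinless Particles in Strong Fields}

\paragraph{The coordinate reading.} We first evaluate the integral of \cite{NS} as it stands, restoring $c$ for the moment. Before any expansion in $v/c$, their internal time in an induced potential $\Phi$ is
\begin{equation}\label{eq:NS}
\tau=\int\Big[\Big(1+\frac{2\Phi}{c^2}\Big)-\Big(1-\frac{2\Phi}{c^2}\Big)\frac{v^2}{c^2}\Big]dt,\qquad\omega_0=\frac{c^2}2 .
\end{equation}
The phase $\omega_0\tau$ is that of the background $M=\R^3$, $g_c=\Omega\,|dx|^2$, $U=\Phi+c^2/2$, where $\Omega=1-2\Phi/c^2$.

\begin{proposition}\label{schr}
\begin{enumerate}
\item[(a)] The conclusion of Proposition~\ref{main}(a) holds on every complete Riemannian manifold, for all smooth $A$ and $U$ with $U+R/12$ bounded below. It also holds on Euclidean $\R^3$, for every smooth $A$ and every Coulomb potential $U=q/|x|$.
\item[(b)] Let $\Phi$ be smooth and bounded with all its derivatives, and let $\sup\Phi<c^2/2$. For a uniform cutoff, the path integral of \eqref{eq:NS} converges strongly to $e^{-i\lambda H_c}$, where
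\[
H_c=-\tfrac12\Delta_{g_c}+\Phi+\tfrac12c^2+\tfrac1{12}R_{g_c}.
\]
As $c\to\infty$, the limiting relative significance $|e^{-i\lambda H_c}\psi|^2$ tends in $L^1$ to $|e^{-i\lambda(-\Delta/2+\Phi)}\psi|^2$.
\end{enumerate}
\end{proposition}

\paragraph{Proof.} (a) We only need Condition~\ref{esa}. A magnetic Schr\"odinger operator with smooth coefficients on a complete Riemannian manifold is essentially self-adjoint on $C_c^\infty$ if it is bounded below \cite{Shubin}. On $\R^3$ it is essentially self-adjoint for smooth $A$ and any potential that is $\Delta$-bounded with relative bound zero \cite{LS}, and this includes the Coulomb potential.

(b) The background is uniform in Euclidean charts, $g_c$ is complete, and $U+R/12$ is bounded. So Proposition~\ref{main}(b) applies. Multiplication by $\Omega^{3/4}$ is unitary from $L^2(\mu)$ to $L^2(dx)$. As $c\to\infty$, $\Omega\to1$ uniformly with all derivatives. Hence $\Omega^{3/4}(H_c-c^2/2)\Omega^{-3/4}\varphi\to(-\Delta/2+\Phi)\varphi$ for all $\varphi\in C_c^\infty$. Convergence on a common core implies strong convergence of the unitary groups \cite[Theorems VIII.21 and VIII.25]{RS}. \qed

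\bigskip\noindent
The last statement of (b) is the weak-field, low-velocity result of \cite{NS}, now with a proof.

\paragraph{The covariant reading.} Let $(M,g)$ be Lorentzian and $U=\frac12$. Then $2H$ is the Klein--Gordon operator of mass $1$,
\[
\mathcal L=-g^{ab}(\nabla_a-iA_a)(\nabla_b-iA_b)+1+\tfrac16R,
\]
and Proposition~\ref{main} constructs its proper-time evolution $e^{-i\lambda\mathcal L/2}$. To remove the parameter $\lambda$, we sum over polygons with any number of segments. For $\varepsilon>0$ we set
\begin{equation}\label{eq:G}
G_{h,\varepsilon}=\frac{ih}2\sum_{N=0}^\infty e^{-\varepsilon Nh/2}F_h^N .
\end{equation}

\begin{proposition}\label{KG}
Let $(M,g)$ be any Lorentzian manifold and $A$ any smooth potential. For an admissible cutoff and small $h$, the series \eqref{eq:G} converges in norm.
\begin{enumerate}
\item[(a)] If $\varphi\in C_c^\infty(M)$ and $\chi$ is full over $\supp\varphi$, then $G_{h,\varepsilon}(\mathcal L-i\varepsilon)\varphi\to\varphi$ as $h\to0$.
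\item[(b)] Assume Condition~\ref{esa}. For $\psi\in L^2$ and $\eta>0$ there is a compact $K$ such that, for every admissible cutoff full over $K$,
\[
\limsup_{h\to0}\|G_{h,\varepsilon}\psi-(\mathcal L-i\varepsilon)^{-1}\psi\|\le\eta .
\]
For a uniform cutoff, $G_{h,\varepsilon}\to(\mathcal L-i\varepsilon)^{-1}$ strongly.
\end{enumerate}
\end{proposition}

\paragraph{Proof.} Put $E=e^{-\varepsilon h/2}F_h$. By Proposition~\ref{stab}, $\|E\|\le1-\varepsilon h/2+O(h^2)$. So for small $h$ the series converges to $\frac{ih}2(1-E)^{-1}$, and $\limsup_{h\to0}\|G_{h,\varepsilon}\|\le1/\varepsilon$. By Proposition~\ref{cons},
\[
(1-E)\varphi=\frac{ih}2\big[(\mathcal L-i\varepsilon)\varphi+o(1)\big].
\]
Applying $(1-E)^{-1}$ proves (a).

Under Condition~\ref{esa}, $(\mathcal L-i\varepsilon)C_c^\infty(M)$ is dense. Choose $\varphi$ with $\|\psi-(\mathcal L-i\varepsilon)\varphi\|\le\varepsilon\eta/2$, and let $K=\supp\varphi$. Then $\limsup\|G_{h,\varepsilon}\psi-\varphi\|\le\eta/2$ by (a), and $\|(\mathcal L-i\varepsilon)^{-1}\psi-\varphi\|\le\eta/2$. This proves (b). \qed

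\bigskip\noindent
The boundary value $(\mathcal L-i0)^{-1}$, when it exists, is the Feynman propagator in the operator-theoretic sense \cite{DS,DG}. Known spectral results now give a class of time-dependent backgrounds in which Condition~\ref{esa} is automatic. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $g_0$ for the Minkowski metric.

\begin{proposition}\label{flat}
Let $M=\R^4$, and suppose that for some $\kappa>0$ and all multi-indices $\alpha$,
\[
|\partial^\alpha(g^{ab}-g_0^{ab})|+|\partial^\alpha A_a|\le C_\alpha\langle x\rangle^{-\kappa-|\alpha|}.
\]
Suppose that every null geodesic is complete and escapes to infinity in both directions. Then, for every uniform cutoff, $I_P\to e^{-i\lambda\mathcal L/2}$ and $G_{h,\varepsilon}\to(\mathcal L-i\varepsilon)^{-1}$ strongly. If moreover $A=0$ and $0$ is not an eigenvalue of $\mathcal L$, then for $\psi\in\langle x\rangle^{-1}L^2$,
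\[
\lim_{\varepsilon\to0}\lim_{h\to0}G_{h,\varepsilon}\psi=(\mathcal L-i0)^{-1}\psi\qquad\text{in }\langle x\rangle L^2 .
\]
\end{proposition}

\paragraph{Proof.} The background is uniform in Euclidean charts. After conjugation by $|g|^{1/4}$, the operator $\mathcal L-1$ is symmetric on $L^2(dx)$, and its coefficients differ from those of the flat wave operator by functions with the stated decay. When null geodesics escape, such operators are essentially self-adjoint on $C_c^\infty$ by \cite[Theorem 1.1]{NT}; see also \cite{Vasy}. So Propositions~\ref{main}(b) and \ref{KG}(b) apply.

For $A=0$, \cite[Theorem 1.1]{Taira} states that $\langle x\rangle^{-1}(\mathcal L-1-z)^{-1}\langle x\rangle^{-1}$ has a norm limit as $z$ tends from above to any nonzero real number that is not an eigenvalue of $\mathcal L-1$. We take $z=-1+i\varepsilon$. \qed

\bigskip\noindent
The constants $C_\alpha$ need not be small, and there is no restriction on the momenta present in $\psi$.

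\begin{remark}
In four dimensions, the only relative phase in \eqref{eq:G} that does not come from the clock is $e^{-i\pi sN/4}=(-i)^N$. It disappears if we keep only the terms with $N$ divisible by $4$ and multiply by $4$. The limit is the same, by the same proof, because $(1-E^4)\varphi=4(1-E)\varphi+o(h)$.
\end{remark}

\begin{remark}
The anomalous Coulomb deflection proposed in \cite[Section 5]{NS} comes from the term $\Phi v^2$ in \eqref{eq:NS}, that is, from letting an electric potential deform the spatial metric. For a smooth source, Proposition~\ref{schr}(b) gives the exact dynamics of \eqref{eq:NS}. In the covariant reading the electromagnetic field enters only through $A$, and there is no deviation from the Klein--Gordon theory.
\end{remark}

\section{The Measure on Paths and the Coupling to Curvature}

One may replace $D_h^{1/2}$ in \eqref{eq:measure} by $D_h^p$, for any real $p$. Call the resulting step $F_h^{(p)}$. In the proof of Proposition~\ref{cons} the factor $J^{1/2}$ becomes $J^{1-p}$, and so the term $R/6$ in $\mathcal L$ becomes $(1-p)R/3$. This is the known formal ambiguity of the curvature coupling \cite{Parker,Krtous}. In imaginary time the ambiguity is real: on a compact Riemannian manifold, different natural measures on polygons converge, with different curvature terms \cite{AD}.

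In real time the exponent $\frac12$ is suggested by the unitarity of a single step \cite{Morette,Fukushima}. We now show that for every other exponent the integral itself can diverge, even for smooth sources of compact support.

Let $\Sigma$ be the unit three-sphere if $p>\frac12$, and a closed three-manifold of constant curvature $-1$ if $p<\frac12$. Let $M=\R\times\Sigma$, with $g=-(dx^0)^2+g_\Sigma$, $A=0$ and $U=\frac12$. This background is uniform, and it satisfies Condition~\ref{esa} by separation of variables. We consider cutoffs $\chi_0(x^0,y^0)\chi_1(r)$, where $\chi_0$ is an admissible cutoff on $\R$ and $r$ is the distance in $\Sigma$. The function $\chi_1$ equals $1$ near $0$, and its support, which may be as small as we like, lies below the injectivity radius.

\begin{proposition}\label{div}
Let $p\neq\frac12$ and $\lambda>0$. There are $\psi\in C_c^\infty(M)$ and a compact set $K_0\subset\R$ with the following property. For every such cutoff with $\chi_0$ full over $K_0$, there is $c_0>0$ such that
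\[
\big\|\big(F^{(p)}_{\lambda/N}\big)^N\psi\big\|\ge e^{c_0N}\qquad\text{for all large }N.
\]
\end{proposition}

\paragraph{Proof.} Put $h=\lambda/N$. Up to a constant phase, $F_h^{(p)}=F_h^{\R}\otimes F_h^\Sigma$, where $F_h^\R$ is the step \eqref{eq:F} for the line with metric $-(dx^0)^2$. Fix $\psi_0\in C_c^\infty(\R)$ of norm $1$. By Proposition~\ref{main}(a), we can choose $K_0$ so that $\|(F_h^\R)^N\psi_0\|\ge\frac12$ for large $N$.

Write $\sn r=\sin r$ on the sphere and $\sn r=\sinh r$ in the hyperbolic case, so that $J=(\sn r/r)^2$. Let $e_j$ be an orthonormal basis of eigenfunctions of $-\Delta_\Sigma$, with nondecreasing eigenvalues $\nu_j$. Set $k_j=(\nu_j\pm1)^{1/2}$, with the upper sign for the sphere, and discard the finitely many $j$ for which $\nu_j\pm1\le0$.

The mean $u(r)$ of $e_j(\exp_xv)$ over $|v|=r$ solves $u''+2(\sn'r/\sn r)u'+\nu_ju=0$, that is, $(u\sn r)''=-k_j^2\,u\sn r$. Hence
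\[
u(r)=e_j(x)\frac{\sin k_jr}{k_j\sn r}=e_j(x)\,J^{-1/2}\,\frac{\sin k_jr}{k_jr}.
\]
The last factor is the mean of $e^{-ik_jv_1}$ over $|v|=r$. Since $D_h^p\,d\mu(y)=J^{1-p}dv$, we get $F_h^\Sigma e_j=m_je_j$, with
\[
m_j=\frac{e^{-3i\pi/4}}{(2\pi h)^{3/2}}\int_{\R^3}e^{i|v|^2/2h-ik_jv_1}q(|v|)\,dv,\qquad q=\chi_1J^{1/2-p}.
\]
The function $q(|v|)$ is smooth and has compact support. We complete the square and apply \eqref{eq:fresnel}. A translation does not change the modulus of a Fourier transform, so uniformly in $j$,
\[
m_j=e^{-ihk_j^2/2}\big[q(hk_j)+O(h)\big].
\]

By our choice of $\Sigma$, $J^{1/2-p}>1$ for small $r>0$. So there is $r_0>0$ with $q(r_0)>1$. By Weyl's law, $k_j$ is asymptotic to a constant times $j^{1/3}$. We can therefore choose $j(N)$ with $hk_{j(N)}\to r_0$, and then $|m_{j(N)}|\ge e^{2c_0}$ for some $c_0>0$ and all large $N$.

Finally, let $\psi_1=\sum_je^{-\sqrt{k_j}}e_j$. Its coefficients decay faster than any power of $\nu_j$, so it is smooth. For $\psi=\psi_0\otimes\psi_1$ and large $N$ we obtain
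\[
\big\|\big(F_h^{(p)}\big)^N\psi\big\|\ge\tfrac12\,e^{-\sqrt{k_{j(N)}}}\,e^{2c_0N}\ge e^{c_0N},
\]
because $k_{j(N)}=O(N)$. \qed

\bigskip\noindent
Thus $p=\frac12$ is the only exponent for which the convergence of Proposition~\ref{main} holds on all four-dimensional spacetimes that satisfy Condition~\ref{esa}. The term $R/6$ that it produces is the conformal coupling in four dimensions. Other couplings remain possible, but they must be put into the internal time, by adding a multiple of $R$ to $U$.

\section{Conclusion}

We started from the internal time and the relative significance of \cite{NS}, and we supplied a measure on paths. The resulting integral converges whenever the background determines a unique unitary evolution, with no time invertibility condition and no smallness of the fields. Read in coordinate time, it gives an exact Schr\"odinger evolution, of which the result of \cite{NS} is the limit $c\to\infty$. Read covariantly, it gives the Klein--Gordon propagator. Among the powers of the Van Vleck--Morette determinant, only the square root gives convergence in general.

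Several questions remain open. Our convergence is for operators applied to sources, and we do not prove pointwise convergence of the kernels. Where Condition~\ref{esa} fails, as one expects when geodesics end on a singularity, the sum over paths still inverts $\mathcal L-i\varepsilon$ on test functions, but we do not know which boundary condition it selects, if any. Finally, units with spin lead to matrix amplitudes, for which the Fefferman--Phong inequality is not available in general, so that Proposition~\ref{stab} would need a different proof.

\end{document}
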